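\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem*{Example}{Example}
\newtheorem{Definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vep}{\varepsilon}
\newcommand{\rat}{\operatorname{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of Ratner's property and mixing]{Short proofs of
Ratner's property and mixing for von Neumann flows over
two--dimensional rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\k{a}czek and Lema\'nczyk proved weak Ratner's property and mild
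mixing for a class of special flows over rotations of $\T^2$ whose
coordinates have bounded partial quotients. We give short,
self-contained proofs of both assertions, under weaker assumptions.
Weak Ratner's property comes from one use of the pigeonhole
principle. Mild mixing comes, independently, from an inequality for
limits of graph joinings, and it holds for every ergodic rotation and
every piecewise $C^1$ roof function satisfying von Neumann's
condition. The same lemma on joinings gives their theorems on the
absence of partial rigidity and on mixing.
\end{abstract}

\maketitle

\section{Introduction}

A special flow over a rotation owes whatever mixing it has to its
roof function. The oldest examples are due to von Neumann \cite{vN}:
over an irrational rotation of the circle, a piecewise $C^1$ roof with
non-zero sum of jumps gives a weakly mixing flow. These flows do not
mix, by a theorem of Kochergin \cite{Ko72}. When the rotation number
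has bounded partial quotients, Fr\k{a}czek and Lema\'nczyk
\cite{FL06} showed that they are mildly mixing and have a variant of
the divergence property discovered by Ratner \cite{Ra} for horocycle
flows.

In \cite{FL} the same authors passed to ergodic rotations
$T(x,y)=(x+\alpha,y+\beta)$ of $\T^2$ and piecewise $C^2$ roofs $f$.
Here von Neumann's condition has a weak and a strong form:
\begin{gather}
\label{weak}\int_{\T^2}f_x\neq0\quad\text{or}\quad\int_{\T^2}f_y\neq0,\\
\label{strong}\int_{\T^2}f_x\neq0\quad\text{and}\quad\int_{\T^2}f_y\neq0.
\end{gather}
Their main result (Theorems~7.4 and~8.2 of \cite{FL}) concerns roofs
\begin{equation}\label{roof}
\begin{gathered}
f(x,y)=f_1(x)+f_2(y)+g(x,y)+\gamma h(x,y),\\
h(x,y)=\alpha\{y\}-(\{x\}+\alpha)[\{y\}+\beta],
\end{gathered}
\end{equation}
where $f_1,f_2$ are piecewise $C^2$ and both discontinuous, $g$ is
$C^2$ and $\gamma\in\R$. Let $\omega_1,\dots,\omega_J$ list the jumps
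(left limit minus right limit) of $f_1$ and of $f_2$. The result
says that the special flow has weak Ratner's property and is mildly
mixing if $\alpha,\beta$ have bounded partial quotients and one of
the following holds:
\begin{itemize}
\item[(i)] $\gamma,\omega_1,\dots,\omega_J$ are independent over $\Q$,
and $\int f_1'\neq\beta\gamma$ or $\int f_2'\neq-\alpha\gamma$;
\item[(ii)] $\gamma=0$ and $\omega_1,\dots,\omega_J$ are independent
over $\Q$.
\end{itemize}
They also proved that \eqref{weak} implies weak mixing and excludes
partial rigidity (Theorems~3.2 and~4.1), and that \eqref{strong}
implies mixing for an uncountable set of rotations (Theorem~9.3).

We reprove all of these statements. No result of \cite{FL06} or
\cite{FL} is used, and piecewise $C^1$ regularity is enough
throughout.

For weak Ratner's property (Theorem~\ref{ratner}) we keep the
mechanism of \cite{FL}, where it is attributed to a referee: two
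nearby orbits are seldom separated by a discontinuity, the jumps
cannot cancel, and so the difference of the Birkhoff sums is far from
zero either before or after a separation. Two changes make the proof
short. We fix one separation time and find a block without
separations on each side of it by the pigeonhole principle. We also
compute the sums of $h$ only modulo $1$, where they telescope. This
replaces the theory of sparse sequences in \cite[Section~6]{FL} and
the exact formulas for the sums of $h$ in \cite[Section~7]{FL}.

For mild mixing we take a different route. In \cite{FL06,FL}, and
later in \cite{Ka,KK}, a Ratner type property is used to classify
joinings, the classification shows that the flow is a finite extension
of its non-trivial factors, and a separate argument excludes partial
rigidity. We use instead one observation (Lemma~\ref{shear}).
Moving the initial point horizontally by a suitable amount of order
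$u/t$ delays its orbit by $u$ at time $t$, except on a set of measure
$O(|u|)$. So a limit of graph joinings changes by $O(|u|)$ in total
variation when one coordinate is moved by the flow for time $u$.
This excludes rigid sets, with no arithmetic assumption
(Theorem~\ref{mild}).

Shearing of transversal arcs is a classical source of mixing; see
Kochergin \cite{Ko75}, Marcus \cite{Ma} and Fayad \cite{Fa}. It is
also classical to identify a joining by finding an additional
invariance in one coordinate; see Ratner \cite{Ra} and Ryzhikov
\cite{Ry}. What we add is that an approximate invariance is enough
for mild mixing.

\subsection{Plan of the paper}
Section~\ref{secnot} fixes the notation. Weak Ratner's property is
proved in Section~\ref{secrat}, on which the later proofs do not
depend. Section~\ref{seclim} contains the lemma on limit joinings.
From it we deduce the absence of partial rigidity in
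Section~\ref{secrig}, mild mixing in Section~\ref{secmild} and mixing
in Section~\ref{secmix}. The main result of \cite{FL} is recovered as
Corollary~\ref{main}. Section~\ref{secrem} contains comments and
questions.

\section{Notation}\label{secnot}

We write $[x]$, $\{x\}$ and $\|x\|$ for the integer part, the
fractional part and the distance to $\Z$. Throughout,
$T(x,y)=(x+\alpha,y+\beta)$ is an ergodic rotation of $\T^2$ with
$0<\alpha,\beta<1$, and $d$ is the maximum metric on $\T^2$. Functions
on $\T^2$ are also viewed as periodic functions on $\R^2$, where $T$
acts as the translation by $(\alpha,\beta)$. Birkhoff sums are defined
by $F^{(0)}=0$ and $F^{(n+1)}=F^{(n)}+F\circ T^n$, $n\in\Z$. By Weyl's
theorem, for Riemann integrable $F$,
\begin{equation}\label{weyl}
\frac1nF^{(n)}\to\int_{\T^2}F\quad\text{uniformly as }n\to+\infty.
\end{equation}

A function $f$ on $\T^2$ is {\em piecewise $C^r$} if there is a finite
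set $\Xi\subset\T$ such that, on each open rectangle cut out by the
lines $x\in\Xi$ and $y\in\Xi$, it has a $C^r$ extension to the closed
rectangle. A {\em roof function} is a piecewise $C^1$ function which is
positive off these lines. Its values on the lines affect only an
invariant null set of the special flow, so we take it to agree with
its extensions on the half-open rectangles $[a,a')\times[b,b')$. Put
$\bar f=\int_{\T^2}f$.

The special flow $T^f=(S_t)_{t\in\R}$ acts on
$X=\{(z,s):z\in\T^2,\ 0\leq s<f(z)\}$ by
\[S_t(z,s)=(T^nz,\,s+t-f^{(n)}(z)),\quad\text{where }
f^{(n)}(z)\leq s+t<f^{(n+1)}(z).\]
It preserves the normalized Lebesgue measure $\mu$, is ergodic, and has
no periodic orbits. On $\T^2\times\R$ we use the metric
$d((z,s),(z',s'))=d(z,z')+|s-s'|$. For $\sigma>0$ let
\[X_\sigma=\{(z,s):\sigma<s<f(z)-\sigma\},\quad\text{so that }
\mu(X\setminus X_\sigma)\leq2\sigma/\bar f.\]
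Whenever two points $z,z'$ are under discussion, we write
\[D_n=f^{(n)}(z')-f^{(n)}(z).\]
The following standard computation turns information on $D_n$ into
information on the flow (compare the proof of \cite[Lemma~5.2]{FL06}).

\begin{Lemma}\label{lift}
Let $w=(z,s)$ and $w'=(z',s')$ belong to $X$, and let
$S_tw=(T^nz,r)\in X_\sigma$. If $|s'-s+\rho-D_j|\leq\sigma$ for $j=n$
and $j=n+1$, then
\[d(S_tw,S_{t+\rho}w')\leq d(z,z')+\sigma.\]
\end{Lemma}

\begin{proof}
The numbers $s+t-f^{(j)}(z)$ and $s'+t+\rho-f^{(j)}(z')$ differ by at
most $\sigma$ for $j=n,n+1$. The first is greater than $\sigma$ for
$j=n$ and less than $-\sigma$ for $j=n+1$. Hence the second is
positive for $j=n$ and negative for $j=n+1$. Thus
$S_{t+\rho}w'=(T^nz',r')$ with $|r'-r|\leq\sigma$.
\end{proof}

Let $(q_n)$ and $(r_n)$ be the continued fraction denominators of
$\alpha$ and $\beta$. We recall that $\|q_n\alpha\|<1/q_{n+1}$ and that
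$\|j\alpha\|>1/(2q_n)$ for $0<|j|<q_n$. If $\alpha$ has bounded partial
quotients, then there are $c,C_0>0$ such that, for all $n\geq1$,
\begin{equation}\label{bpq}
\begin{gathered}
\|n\alpha\|\geq c/n,\quad\text{and every arc longer than $C_0/n$}\\
\text{contains one of the points }0,\alpha,\dots,(n-1)\alpha.
\end{gathered}
\end{equation}
For the second assertion take $q_k\leq n<q_{k+1}$, and note that each
multiple of $1/q_k$ is within $1/q_k$ of some $j\alpha$ with
$0\leq j<q_k$.

\section{Weak Ratner's property}\label{secrat}

\begin{Definition}[\cite{FL}]
Let $P\subset\R\setminus\{0\}$ be compact and $t_0\neq0$. The flow has
{\em property $\rat(t_0,P)$} if for all $\vep>0$ and $N\in\N$ one can
find $\kappa=\kappa(\vep)>0$, $\delta=\delta(\vep,N)>0$ and a set $Z$
with $\mu(Z)>1-\vep$ for which the following holds. Whenever
$w,w'\in Z$ lie on different orbits and $d(w,w')<\delta$, there are
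$\rho\in P$ and $M,L\geq N$ with $L/M\geq\kappa$ and
\[\#\{j\in\Z\cap[M,M+L]:d(S_{jt_0}w,S_{jt_0+\rho}w')<\vep\}>(1-\vep)L.\]
{\em Weak Ratner's property} means that, for some $P$, this is true for
uncountably many $t_0$.
\end{Definition}

\begin{Th}\label{ratner}
Let $\alpha$ and $\beta$ have bounded partial quotients. Let $f$ be a
roof function of the form \eqref{roof}, where $f_1,f_2$ are piecewise
$C^1$ and both discontinuous, and $g$ is $C^1$. Assume that the jumps
satisfy
\begin{equation}\label{nocancel}
e_1\omega_1+\dots+e_J\omega_J\notin\gamma\Z\quad\text{for every
non-zero }e\in\{-1,0,1\}^J.
\end{equation}
Then there is a compact set $P\subset\R\setminus\{0\}$ such that $T^f$
has property $\rat(t_0,P)$ for every $t_0>0$.
\end{Th}

We first prove the corresponding statement about Birkhoff sums.

\begin{Lemma}\label{block}
Under these assumptions there are positive constants
$\eta,K,C,p_0,p_1$ with the following property. If
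$d:=d(z,z')\in(0,\eta)$, then for some integer $m\in[1/d,C/d]$,
\[p_0\leq|D_m|\leq p_1\quad\text{and}\quad
|D_n-D_m|\leq K(n-m)d\ \text{ for }m\leq n\leq m+\eta/d.\]
\end{Lemma}

\begin{proof}
Lift $z,z'$ to points $(x,y),(x',y')\in\R^2$ at distance $d<1/2$. Write
\[f(z)=\sum_{j=1}^J\omega_j\{\lambda_j(z)\}+G(z)+\gamma h(z),\]
where $G$ is Lipschitz, and $\lambda_j(x,y)$ is $x-\xi_j$ or $y-\xi_j$
according as $\omega_j$ is the jump of $f_1$ or of $f_2$ at $\xi_j$.
To account for $h$, let $R=J+3$ and let
$\lambda_{J+1},\lambda_{J+2},\lambda_{J+3}$ be the functions $x$, $y$,
$y+\beta$. Put
\[\chi_j(n)=[\lambda_j(T^nz')]-[\lambda_j(T^nz)]\in\{-1,0,1\},
\qquad1\leq j\leq R,\]
and call $n$ {\em regular} if $\chi_j(n)=0$ for all $j$.

We have $\chi_j(n)\neq0$ exactly when $n\alpha$ (or $n\beta$) falls in
a fixed arc of length $|x'-x|$ (or $|y'-y|$). All these lengths are at
most $d$. Since both $f_1$ and $f_2$ have a jump, the length equals $d$
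for some $j\leq J$. So \eqref{bpq} gives constants $c,C_1>0$ such that
\begin{itemize}
\item[(a)] for each $j$, the times $n$ with $\chi_j(n)\neq0$ are at least
$c/d$ apart;
\item[(b)] $\chi_j(k)\neq0$ for some $j\leq J$ and some
$k\in[2/d,C_1/d]$.
\end{itemize}

Next, there is a constant $K>0$ such that, for regular $m<n$,
\begin{gather}
\label{step}|D_{m+1}-D_m|\leq Kd,\\
\label{jump}\dist\Big(D_n-D_m+\sum_{j=1}^J\omega_j\sum_{i=m}^{n-1}
\chi_j(i),\ \gamma\Z\Big)\leq K(n-m)d.
\end{gather}
Inequality \eqref{step} holds for any regular $m$, because the integer
parts occurring in $f$ are then the same at $T^mz$ and $T^mz'$. In
\eqref{jump} the term $G$ is harmless, and so are the sawtooth terms,
since
\[\{\lambda_j(T^iz')\}-\{\lambda_j(T^iz)\}+\chi_j(i)
=\lambda_j(z')-\lambda_j(z).\]
For $h$, substituting $[\{y\}+\beta]=[y+\beta]-[y]$ gives, as in
\cite[Remark~7.3]{FL},
\[h(x,y)\equiv\alpha y+x[y]-(x+\alpha)[y+\beta]\pmod1.\]
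The last two terms telescope along orbits. As $m$ and $n$ are regular,
the sum $\sum_{i=m}^{n-1}\big(h(T^iz')-h(T^iz)\big)$ is congruent
modulo $1$ to
\[(n-m)\alpha(y'-y)-\big([y+n\beta]-[y+m\beta]\big)(x'-x),\]
which is at most $2(n-m)d$ in absolute value. This proves \eqref{jump}.

Let $4p_0>0$ be the least distance from $\gamma\Z$ of the finitely many
sums in \eqref{nocancel}. Fix $\eta>0$ with
$4(R+1)\eta<\min(1,c,2p_0/K)$. For $d<\eta$ put
$\ell=\lceil\eta/d\rceil\leq2\eta/d$. With $k$ as in (b), consider $R+1$
adjacent blocks of $\ell$ integers immediately to the left of $k$, and
$R+1$ such blocks immediately to its right. They lie in an interval of
length
\[2(R+1)\ell<\min(1,c,2p_0/K)/d.\]
By (a), each $\chi_j$ is non-zero at most once in this interval, so at
most $R$ of its points are not regular. Hence on each side of $k$ some
block consists of regular times. Let $m_-<k<m_+$ be the first elements
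of two such blocks.

The numbers $e_j=\sum_{m_-\leq i<m_+}\chi_j(i)$, $j\leq J$, belong to
$\{-1,0,1\}$, and by (b) they are not all zero. Therefore \eqref{jump}
gives
\[|D_{m_+}-D_{m_-}|\geq4p_0-K(m_+-m_-)d\geq2p_0.\]
Choose $m\in\{m_-,m_+\}$ with $|D_m|\geq p_0$. Then $m\in[1/d,C/d]$
for $C=C_1+1$, and the bound on $|D_n-D_m|$ follows by summing
\eqref{step} along the block. Finally, by (a), at most $R(1+C/c)$ of
the times in $[0,m)$ are not regular. So \eqref{step} gives
$|D_m|\leq KC+R(1+C/c)\sup f=:p_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratner}]
Let $P=\{\rho:p_0\leq|\rho|\leq p_1\}$. Fix $t_0>0$, $\vep\in(0,1)$ and
$N\in\N$. Choose $0<\sigma<\min(\vep/2,2K\eta)$ with
$\mu(X\setminus X_\sigma)<\vep^2/4$, and put $\kappa=\sigma/(4KC)$.
By Birkhoff's theorem, the limit
\[b(w)=\lim_{n\to\infty}\frac1n\#\{0\leq j<n:S_{jt_0}w\notin X_\sigma\}\]
exists almost everywhere, and $\int b\,d\mu<\vep^2/4$. By Markov's
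inequality and Egorov's theorem, there is a set $Z$ with
$\mu(Z)>1-\vep$ on which $b<\vep/2$ and the convergence is uniform.

Let $w=(z,s)\in Z$ and $w'=(z',s')$ lie on different orbits, with
$d(w,w')<\delta<\min(\sigma/2,\eta)$. Then $d:=d(z,z')>0$. Take $m$ from
Lemma~\ref{block}, and put $\rho=D_m\in P$ and $\ell=[\sigma/(2Kd)]$.
Then
\begin{equation}\label{close}
|s'-s+\rho-D_n|\leq\sigma\quad\text{for }m\leq n\leq m+\ell.
\end{equation}
Let $M,\dots,M+L$ be the integers $j$ with
$f^{(m)}(z)\leq s+jt_0<f^{(m+\ell)}(z)$. By \eqref{weyl}, we have
$M\sim m\bar f/t_0$ and $L\sim\ell\bar f/t_0$ as $\delta\to0$, uniformly
in $w,w'$. So for small $\delta$ we get $M,L\geq N$ and
$L/M\geq\kappa$. The number of $j\in[M,M+L]$ with
$S_{jt_0}w\notin X_\sigma$ is $b(w)(L+1)+o(M+L)$, uniformly for
$w\in Z$, and this is less than $\vep L$ for small $\delta$. For every
other $j\in[M,M+L]$, Lemma~\ref{lift} and \eqref{close} give
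$d(S_{jt_0}w,S_{jt_0+\rho}w')\leq d+\sigma<\vep$.
\end{proof}

\section{Limit joinings}\label{seclim}

From now on $T$ is any ergodic rotation and $f$ is any roof function.
Let $\nu_t$ be the image of $\mu$ under $w\mapsto(w,S_tw)$, so that
$\nu_t(A\times B)=\mu(A\cap S_{-t}B)$. We view it as a measure on the
compact space $\overline X\times\overline X$, where
$\overline X=\T^2\times[0,\sup f]$. Every sequence $t_k\to+\infty$ has a
subsequence along which $\nu_{t_k}$ converges weakly. We call the limit
$\nu$ a {\em limit joining}.

All these measures have both marginals equal to $\mu$, and continuous
functions are dense in $L^1(\mu)$. So weak convergence is equivalent
to $\nu_{t_k}(A\times B)\to\nu(A\times B)$ for all Borel sets $A,B$. In
particular, for every $u\in\R$,
\[\nu_{t_k+u}\to\nu^u:=(\mathrm{Id}\times S_u)_*\nu.\]

\begin{Lemma}\label{shear}
Assume that $\theta:=\int_{\T^2}f_x\neq0$, and let $\nu=\lim\nu_{t_k}$ be
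a limit joining.
\begin{itemize}
\item[(a)] There is $C>0$ such that $\nu^u(W)\geq\nu(W)-C|u|$ for all
$u\in\R$ and all Borel sets $W\subset X\times X$.
\item[(b)] If there are $Q_k\in\N$ with $Q_k/t_k\to0$ and
$t_k\|Q_k\alpha\|\to0$, then $\nu^u=\nu$ for all $u\in\R$.
\end{itemize}
The same holds with $f_y,\beta$ in place of $f_x,\alpha$.
\end{Lemma}

\begin{proof}
Fix $u\in\R$ and $\sigma>0$. For large $t$ put $v=u\bar f/(\theta t)$, and
let $E_t\subset\T$ be the closed $|v|$--neighbourhood of the set
\[\{\xi-j\alpha:\xi\in\Xi,\ 0\leq j\leq2t/\bar f\}.\]
Let $G_t$ consist of the points $w=(z,s)$, $z=(x,y)$, such that
$x\notin E_t$ and both $w$ and $S_tw$ belong to $X_\sigma$. For
$w\in G_t$ put $z'=z+(v,0)$ and $w'=(z',s)$, and write
$S_tw=(T^nz,r)$. All asymptotics below are for $t\to+\infty$ and are
uniform in $w\in G_t$.

Since $|f^{(n)}(z)-t|\leq\sup f$, \eqref{weyl} gives $n\sim t/\bar f$. As
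$x\notin E_t$, the sums $f^{(j)}$ with $1\leq j\leq n+1$ are $C^1$ along
the segment from $z$ to $z'$, and so
\[D_j=\int_0^v(f_x)^{(j)}(x+\tau,y)\,d\tau.\]
In particular $D_1\to0$, whence $w'\in X$. By \eqref{weyl} applied to
$f_x$, for $j=n,n+1$ we have $D_j=vj(\theta+o(1))=u+o(1)$. Thus
Lemma~\ref{lift} with $\rho=u$ shows that, for large $t$,
\[d(w,w')\leq2\sigma\quad\text{and}\quad d(S_tw,S_{t+u}w')\leq2\sigma.\]

Let $\Phi:\overline X\times\overline X\to[0,1]$ be continuous, and let
$\osc(\sigma)$ be its largest change when each argument moves by at
most $2\sigma$. The map $w\mapsto w'$ is a translation of $G_t$ into
$X$, so it preserves $\mu$. Hence
\[\int\Phi\,d\nu_{t+u}\geq\int_{G_t}\Phi(w',S_{t+u}w')\,d\mu(w)
\geq\int\Phi\,d\nu_t-\osc(\sigma)-\mu(X\setminus G_t).\]
Moreover $\mu(X\setminus G_t)\leq(4\sigma+|E_t|\sup f)/\bar f$, where
$|E_t|$ is the Lebesgue measure of $E_t$. Let $t=t_k\to\infty$, and
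then let $\sigma\to0$. Approximating the indicator of $W$ in
$L^1(\nu+\nu^u)$ by functions $\Phi$, we obtain
\begin{equation}\label{loss}
\nu^u(W)\geq\nu(W)-\frac{\sup f}{\bar f}\,\limsup_{k\to\infty}|E_{t_k}|.
\end{equation}

Now $|E_t|\leq2|v|\,(2t/\bar f+1)\,\#\Xi$, and the right-hand side tends
to $4|u|\,\#\Xi/|\theta|$. This gives (a).

For (b), note that for any $Q\in\N$ the point $j\alpha$ is within
$j\|Q\alpha\|/Q$ of a multiple of $1/Q$. So $E_t$ is covered by
$Q\,\#\Xi$ arcs of radius $|v|+2t\|Q\alpha\|/(\bar fQ)$, whence
$|E_t|=O(|u|Q/t+t\|Q\alpha\|)$. Thus $|E_{t_k}|\to0$, and \eqref{loss}
gives $\nu^u\geq\nu$. Both are probability measures, so they are equal.
\end{proof}

\section{Absence of partial rigidity}\label{secrig}

The flow is {\em partially rigid} if there are $\kappa>0$ and
$t_k\to+\infty$ such that $\liminf\mu(A\cap S_{t_k}A)\geq\kappa\mu(A)$
for all Borel sets $A$.

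\begin{Th}\label{rigid}
If the roof function satisfies \eqref{weak}, then $T^f$ is not
partially rigid.
\end{Th}

\begin{proof}
Otherwise some limit joining satisfies $\nu(A\times A)\geq\kappa\mu(A)$
for all $A$. Summing over partitions of $X$ with mesh tending to zero,
we see that the diagonal has $\nu$--measure at least $\kappa$. By
Lemma~\ref{shear}(a), each of the sets $\{(w,w'):w=S_uw'\}$ with
$|u|\leq\kappa/(2C)$ has $\nu$--measure at least $\kappa/2$. This is
impossible: there are no periodic orbits, so these sets are pairwise
disjoint.
\end{proof}

\section{Mild mixing}\label{secmild}

The flow is {\em mildly mixing} if
$\liminf_{t\to+\infty}\mu(A\triangle S_tA)>0$ whenever $0<\mu(A)<1$.
By \cite{FW,SW}, this is equivalent to the original definition through
ergodicity of Cartesian products, and it implies weak mixing.

\begin{Th}\label{mild}
For every ergodic rotation $T$ of $\T^2$ and every piecewise $C^1$ roof
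function $f$ satisfying \eqref{weak}, the flow $T^f$ is mildly mixing.
\end{Th}

\begin{proof}
Let $A$ be a Borel set with $\mu(A\triangle S_{t_k}A)\to0$, where
$t_k\to+\infty$. We may assume that $\nu_{t_k}\to\nu$. Write
$w\sim w'$ if $w$ and $w'$ belong to exactly the same sets $S_rA$,
$r\in\Q$. Each $B=S_rA$ satisfies $\mu(B\triangle S_{t_k}B)\to0$, so
$\nu(B\times B^c)=\nu(B^c\times B)=0$. Hence $w\sim w'$ for
$\nu$--almost every $(w,w')$.

Let $|u|<1/C$. By Lemma~\ref{shear}(a), applied to
$W=\{(w,w'):w\sim w'\}$, we have $w\sim S_uw'$ on a set of positive
$\nu$--measure. Since $\sim$ is an equivalence relation and the second
marginal of $\nu$ is $\mu$, the set
\[Y=\{w'\in X:w'\sim S_uw'\}\]
has positive $\mu$--measure. It is invariant under $S_r$ for all
$r\in\Q$. By continuity of $r\mapsto\mu(Y\triangle S_rY)$ and
ergodicity, $\mu(Y)=1$. In particular $\mu(A\triangle S_uA)=0$. This
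holds for all small $u$, hence for all $u$, and so
$\mu(A)\in\{0,1\}$.
\end{proof}

\begin{Cor}[Fr\k{a}czek--Lema\'nczyk]\label{main}
Let $\alpha,\beta$ have bounded partial quotients, and let $f$ be a
roof function \eqref{roof} satisfying {\rm(i)} or {\rm(ii)} of the
Introduction. Then $T^f$ has weak Ratner's property and is mildly
mixing.
\end{Cor}

\begin{proof}
Each of (i) and (ii) implies \eqref{nocancel}, so
Theorem~\ref{ratner} applies. Moreover,
\[\int_{\T^2}f_x=\int_\T f_1'-\beta\gamma,\qquad
\int_{\T^2}f_y=\int_\T f_2'+\alpha\gamma.\]
In case (i), condition \eqref{weak} is therefore part of the
assumption. In case (ii), $\int f_x$ is the sum of the jumps of $f_1$,
which is non-zero by independence. So Theorem~\ref{mild} applies too.
\end{proof}

\begin{Example}
Consider a positive function $f(x,y)=a\{x\}+b\{y\}+c$. The flow is
mildly mixing over every ergodic rotation as soon as $(a,b)\neq(0,0)$.
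If $\alpha,\beta$ have bounded partial quotients, it has weak Ratner's
property whenever $ab\neq0$ and $|a|\neq|b|$. In \cite{FL} both
conclusions need bounded partial quotients and $a/b\notin\Q$.
\end{Example}

\section{Mixing}\label{secmix}

We now consider irrational $\alpha,\beta$ whose denominators satisfy
\begin{equation}\label{yoccoz}
r_n/q_n\to\infty\quad\text{and}\quad q_{n+1}/r_n\to\infty.
\end{equation}
Such pairs go back to Yoccoz \cite{Yo}, and Fayad \cite{Fa} used them
to obtain mixing by stretching in the two directions alternately. The
hypothesis of \cite[Theorem~9.3]{FL} implies \eqref{yoccoz}. Choosing
large partial quotients for $\alpha$ and $\beta$ in turn produces
uncountably many examples.

The corresponding rotation is ergodic, by the following argument from
\cite{FL}. If $k\alpha+l\beta\in\Z$ with integers $k,l\neq0$, then for
large $n$ we have $|l|q_n<r_n$. Hence
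$1/(2r_n)<\|lq_n\beta\|=\|kq_n\alpha\|\leq|k|/q_{n+1}$, contrary to
\eqref{yoccoz}.

\begin{Th}\label{mixing}
If $(\alpha,\beta)$ satisfies \eqref{yoccoz} and the roof function
satisfies \eqref{strong}, then $T^f$ is mixing.
\end{Th}

\begin{proof}
It is enough to show that every limit joining $\nu=\lim\nu_{t_k}$ is
$\mu\otimes\mu$. Every large $t$ lies in an interval of one of the two
kinds
\[\big[\sqrt{q_nr_n},\sqrt{r_nq_{n+1}}\big],\qquad
\big[\sqrt{r_nq_{n+1}},\sqrt{q_{n+1}r_{n+1}}\big].\]
On the first, $q_n/t\leq\sqrt{q_n/r_n}$ and
$t\|q_n\alpha\|\leq\sqrt{r_n/q_{n+1}}$. On the second,
$r_n/t\leq\sqrt{r_n/q_{n+1}}$ and
$t\|r_n\beta\|\leq\sqrt{q_{n+1}/r_{n+1}}$. All four bounds tend to zero.
Along a subsequence, all $t_k$ lie in intervals of the same kind. So
Lemma~\ref{shear}(b), used for $x$ or for $y$, gives $\nu^u=\nu$ for all
$u$. Thus, for each $A$, the measure $B\mapsto\nu(A\times B)$ is
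invariant under the flow and bounded by $\mu$. By ergodicity it equals
$\mu(A)\mu$.
\end{proof}

\section{Remarks}\label{secrem}

Theorem~\ref{mild} also applies to von Neumann's original flows. Let
$\alpha$ be any irrational number, and let $f_1$ be a positive piecewise
$C^1$ function on $\T$ with non-zero sum of jumps. Choose $\beta$ so that
$T$ is ergodic, and put $f(x,y)=f_1(x)$. The special flow under $f_1$
over the rotation by $\alpha$ is a factor of $T^f$, so it is mildly
mixing. The result of \cite{FL06} allows piecewise absolutely
continuous roofs but needs bounded partial quotients, and it is
recorded with that restriction in \cite{KS}. We have not found the
statement for all $\alpha$ in the literature.

We have not reproved the general description of joinings of flows with
weak Ratner's property \cite[Theorem~5.9]{FL}. It is of independent
interest, but the arguments above do not need it.

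Two questions remain open here.

\vspace{1ex}

1) {\em Can condition \eqref{nocancel} be dropped from
Theorem~\ref{ratner} when \eqref{strong} holds?} The first case to decide
is $f(x,y)=\{x\}+\{y\}+1$, where a horizontal and a vertical jump can
cancel.

\vspace{1ex}

2) {\em Is every flow in Theorem~\ref{mild} a finite extension of each of
its non-trivial factors, provided that \eqref{strong} holds?}

\begin{thebibliography}{99}

\bibitem{Fa} B.\ Fayad, {\em Analytic mixing reparametrizations of
irrational flows}, Ergodic Theory Dynam.\ Systems 22 (2002), 437--468.

\bibitem{FL06} K.\ Fr\k{a}czek, M.\ Lema\'nczyk, {\em On mild mixing of
special flows over irrational rotations under piecewise smooth
functions}, Ergodic Theory Dynam.\ Systems 26 (2006), 719--738.

\bibitem{FL} K.\ Fr\k{a}czek, M.\ Lema\'nczyk, {\em Ratner's property and
mixing for special flows over two-dimensional rotations},
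arXiv:1002.2734 (whose numbering we follow); published as {\em Ratner's
property and mild mixing for special flows over two-dimensional
rotations}, J.\ Mod.\ Dyn.\ 4 (2010), 609--635.

\bibitem{FW} H.\ Furstenberg, B.\ Weiss, {\em The finite multipliers of
infinite ergodic transformations}, Lecture Notes in Math.\ 668,
Springer, 1978, 127--132.

\bibitem{Ka} A.\ Kanigowski, {\em Ratner's property for special flows
over irrational rotations under functions of bounded variation},
Ergodic Theory Dynam.\ Systems 35 (2015), 915--934.

\bibitem{KK} A.\ Kanigowski, J.\ Ku{\l}aga-Przymus, {\em Ratner's
property and mild mixing for smooth flows on surfaces}, Ergodic Theory
Dynam.\ Systems 36 (2016), 2512--2537.

\bibitem{KS} A.\ Kanigowski, A.\ V.\ Solomko, {\em On rank of von
Neumann special flows}, arXiv:1608.05596.

\bibitem{Ko72} A.\ V.\ Kochergin, {\em On the absence of mixing in
special flows over the rotation of a circle and in flows on a
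two-dimensional torus}, Dokl.\ Akad.\ Nauk SSSR 205 (1972).

\bibitem{Ko75} A.\ V.\ Kochergin, {\em On mixing in special flows over a
shifting of segments and in smooth flows on surfaces}, Mat.\ Sb.\ 96
(1975), 471--502.

\bibitem{Ma} B.\ Marcus, {\em Ergodic properties of horocycle flows for
surfaces of negative curvature}, Ann.\ of Math.\ 105 (1977), 81--105.

\bibitem{vN} J.\ von Neumann, {\em Zur Operatorenmethode in der
klassischen Mechanik}, Ann.\ of Math.\ 33 (1932), 587--642.

\bibitem{Ra} M.\ Ratner, {\em Horocycle flows, joinings and rigidity of
products}, Ann.\ of Math.\ 118 (1983), 277--313.

\bibitem{Ry} V.\ V.\ Ryzhikov, {\em A connection between mixing
properties of a flow and the isomorphism of its transformations},
Mat.\ Zametki 49 (1991).

\bibitem{SW} K.\ Schmidt, P.\ Walters, {\em Mildly mixing actions of
locally compact groups}, Proc.\ London Math.\ Soc.\ 45 (1982), 506--518.

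\bibitem{Yo} J.-C.\ Yoccoz, {\em Petits diviseurs en dimension 1},
Ast\'erisque 231 (1995).

\end{thebibliography}

\end{document}
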